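\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

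\title{A Millson formula for isometric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a zeta function of Millson type to a nowhere vanishing Killing field on a closed odd-dimensional manifold. We prove that it is meromorphic, and that its logarithm at zero equals the $\eta$-invariant of the invariant Dirac operator from which it is built, up to a local term and an integer. The flow need not be periodic, and no Diophantine condition is imposed. For the signature operator the integer is computed by basic cohomology. This expresses the $\rho$-invariants of the manifold through the closed orbits of the flow. The results apply to all Sasakian manifolds, including the irregular ones.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The $\eta$-invariant of Atiyah, Patodi and Singer \cite{APS1} measures the spectral asymmetry of a Dirac operator on a closed odd-dimensional manifold. It is not the integral of a local expression, and it is hard to compute. For hyperbolic manifolds, Millson \cite{Mi78} found that the $\eta$-invariant of the signature operator can be read from the closed geodesics: it is given by the logarithm of a zeta function of Selberg type at zero. Moscovici and Stanton \cite{MS89} extended this to Dirac operators on locally symmetric spaces. Bismut \cite{Bi19} recovered their computation with the hypoelliptic Laplacian, and Li \cite{Li26} recently obtained an equivariant version.

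Fried \cite{Fr87} asked for which flows the closed orbits compute the Reidemeister torsion. The same question arises for the $\eta$-invariant, and a formal series of Millson type is attached to a large class of flows in \cite{Li26}. A basic class to consider is that of isometric flows.

For periodic flows much is known. The adiabatic limit theorems of Bismut--Cheeger \cite{BC89} and Dai \cite{Dai91} lead to Zhang's formula for circle bundles \cite{Zh94} (see also \cite{Sa26}) and to Goette's formula for Seifert fibrations \cite{Go14}. On a contact manifold with a CR structure invariant under a periodic Reeb flow, Rumin \cite{Ru26} wrote the $\eta$-invariant of the contact signature operator as a regularized sum over the closed orbits.

If the flow is not periodic, there is no quotient orbifold to work on, and small divisors appear. For the flow $(e^{iat}z_1,e^{ibt}z_2)$ on $S^3$ with $a/b$ irrational, the series to be summed is
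\begin{equation}\label{eq:S3}
\frac2\pi\sum_{k\ge1}\frac1k\Big(e^{-2\pi ks/a}\cot\frac{\pi kb}{a}+e^{-2\pi ks/b}\cot\frac{\pi ka}{b}\Big).
\end{equation}
Ordered by the periods $2\pi k/a$ and $2\pi k/b$, it diverges at $s=0$. For suitable Liouville numbers $a/b$ it diverges for every $s$. Eigenvalues of Dirac operators along non-periodic flows were studied in \cite{HR}, but we know of no closed orbit formula for their $\eta$-invariants. In this paper we prove such a formula for every isometric flow without zeros.

We now describe the setting. Let $X$ be a closed connected oriented Riemannian manifold of dimension $2n+1$. Let $K$ be a \textbf{nowhere vanishing Killing field}, with flow $\varphi_t$, and put $\vartheta=\langle K,\cdot\rangle/|K|^2$. Let $\cE$ be a Clifford module with a Clifford connection, to which the flow lifts as a group $g_t$ of automorphisms. Let $D$ be its Dirac operator.

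Let $X_\ell$ be the fixed point set of $\varphi_\ell$. The set of periods
\[
\cP=\{\ell\in\R: X_\ell\neq\emptyset\}
\]
is a finite union of discrete subgroups of $\R$. For $\ell\in\cP$ and small $z\ne0$, set
\begin{equation}\label{eq:M}
\cM_\ell(z)=-\sum_{j=0}^n\frac1{(2\pi iz)^{j+1}}\int_{X_\ell}\vartheta\,(d\vartheta)^j\,\widehat{\mathrm A}_{g_\ell,zK}(TX)\,\ch_{g_\ell,zK}(\cE/\mathcal S).
\end{equation}
Here $\widehat{\mathrm A}_{g,zK}$ and $\ch_{g,zK}$ are the equivariant characteristic forms of \cite[\S2.1]{LM22}. They are holomorphic in $z$ near $0$. Define
\begin{align}
I(D)&=2\Res_{z=0}\frac{\cM_0(z)}{z},\label{eq:I}\\
a_\ell(s)&=2\Res_{z=0}\frac{e^{-s(\ell+z)}}{\ell+z}\big(\cM_\ell(z)+\cM_{-\ell}(-z)\big),\qquad \ell\in\cP,\ \ell>0.\label{eq:a}
\end{align}
So $I(D)$ is the integral over $X$ of an explicit local expression, and $a_\ell(s)$ is an integral over the closed orbits of period $\ell$.

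If $X_\ell$ has dimension one, $a_\ell$ takes the familiar form (Proposition \ref{prop:nondeg})
\begin{equation}\label{eq:nondeg}
a_\ell(s)=-\frac2\pi e^{-s\ell}\sum_{\gamma}\frac1{k_\gamma}\,\frac{\Im\Tr[\Gamma g_\ell|_{\cE_x}]}{\det(1-U_\gamma)},\qquad \Gamma=\frac{i\,c(K)}{|K|}.
\end{equation}
The sum is over the closed orbits $\gamma$ of period $\ell$, not necessarily primitive. The point $x$ lies on $\gamma$, the integer $k_\gamma$ is the multiplicity of $\gamma$, and $U_\gamma=d\varphi_\ell|_{K^\perp}$ is its Poincar\'e map.

For $\lambda\in\R$, let $m(\lambda)$ be the index of the transversal part of $D$ on the sections on which $g_t$ acts by $e^{-i\lambda t}$ (Definition \ref{def:m}). Fix $\delta>0$ so small that the set $\mathcal R_\delta=\{R>0:\dist(R,\cP)\ge\delta\}$ is unbounded. Our first result shows that the small divisors cancel as soon as the series is cut at a distance from the periods.

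\begin{thm}\label{thm:zeta}
If $\Re s>0$ or $s=0$, the limit
\begin{equation}\label{eq:Xi}
\Xi(s)=\lim_{R\to\infty,\ R\in\mathcal R_\delta}\ \sum_{\ell\in\cP,\ 0<\ell<R}a_\ell(s)
\end{equation}
exists and does not depend on $\delta$. For $s=0$ the error is $O(1/R)$. The function $Z(s)=\exp(i\pi\Xi(s))$ extends meromorphically to $\C$, and $Z(0)=\exp(i\pi\Xi(0))$. Its order at $-i\lambda$, $\lambda\in\R$, is $m(\lambda)-m(-\lambda)$, and it has no other zeros or poles. Moreover
\begin{equation}\label{eq:FE}
Z(s)Z(-s)=\exp(i\pi p(s)),
\end{equation}
where $p$ is an even polynomial of degree at most $n+1$ with $p(0)=2\Xi(0)$.
\end{thm}

The following Millson formula is the main result.

\begin{thm}\label{thm:main}
We have
\begin{equation}\label{eq:main}
\eta(D)=\Xi(0)+I(D)+\sigma(D),
\end{equation}
where $\sigma(D)$ is the integer given by the spectral flow in \eqref{eq:sigma}. It satisfies $\sigma(D)\equiv m(0)+\dim\Ker D \pmod 2$.
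\end{thm}

For the signature operator the integer is cohomological. Let $F$ be a unitarily flat bundle of rank $r$, to which we lift the flow by parallel transport. Let $D_F$ be the odd signature operator with coefficients in $F$, and let $\Xi_F$ be the corresponding function \eqref{eq:Xi}. Let $H_b^\bullet(X,F)$ be the cohomology of the basic forms of the flow. Let $\tau_F$ be the signature of the Hermitian form
\begin{equation}\label{eq:tau}
(\beta,\beta')\longmapsto i^{(n-1)^2}\int_X\vartheta\wedge d\vartheta\wedge\langle\beta\wedge\beta'\rangle_F\qquad\text{on }H_b^{n-1}(X,F).
\end{equation}

\begin{thm}\label{thm:sign}
We have $\sigma(D_F)=\tau_F$. Consequently the invariant $\rho_F=\eta(D_F)-r\,\eta(D_\C)$ of \cite{APS2} is given by
\begin{equation}\label{eq:rho}
\rho_F=\Xi_F(0)-r\,\Xi_\C(0)+\tau_F-r\,\tau_\C.
\end{equation}
If $\dim X_\ell=1$ for all nonzero $\ell\in\cP$, then
\begin{equation}\label{eq:rho2}
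\rho_F=\tau_F-r\tau_\C-\frac2\pi\lim_{R\to\infty,\,R\in\mathcal R_\delta}\sum_{\ell(\gamma)<R}\frac{\Im\big[(-i)^n(\Tr h_\gamma-r)\big]}{k_\gamma}\prod_{j=1}^n\cot\frac{\theta_j(\gamma)}2 .
\end{equation}
Here $\ell(\gamma)>0$ is the period of $\gamma$, $h_\gamma$ is the holonomy of $F$ along $\gamma$, and the $\theta_j(\gamma)$ are the rotation angles of $U_\gamma$ in oriented planes whose sum is the oriented space $K^\perp$.
\end{thm}

\begin{rem}
The proof studies the equivariant $\eta$-invariant of $g_t$ as a function of $t$. We show that it extends meromorphically to $\C$ and we control it at infinity. Its principal parts at the periods are supplied by the comparison formula of Goette \cite{Go00} and Liu--Ma \cite{LM22}, and the residue theorem then gives \eqref{eq:main}.

Several ingredients are classical. The distribution $\sum m(\lambda)e^{-i\lambda t}$ is Atiyah's transversal index \cite{At74}. The cancellation of the rest of the spectrum is familiar from the periodic case \cite{Zh94,Ru26}. The integer $\tau_F$ is the analogue of Dai's correction term \cite{Dai91}. The contour argument is the usual one for reciprocity laws of cotangent sums.
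\end{rem}

\begin{rem}
We do not treat Killing fields with zeros. For a general Dirac operator we determine $\sigma(D)$ only modulo $2$, or as a spectral flow. The example \eqref{eq:S3} shows that the limit in \eqref{eq:Xi} cannot be replaced by an ordinary sum.
\end{rem}

Section \ref{s1} fixes conventions and recalls the comparison formula. Section \ref{s2} introduces the transversal index and states two intermediate results. From these we deduce Theorems \ref{thm:zeta} and \ref{thm:main} in Section \ref{s3}. The intermediate results and \eqref{eq:nondeg} are proved in Section \ref{s4}, and Theorem \ref{thm:sign} in Section \ref{s5}. Section \ref{s6} treats the sphere and Sasakian manifolds.

\medskip\noindent\textbf{Notation}: Hermitian products are linear in the first variable. We write $N=2n+1$. Constants $C$ may change from line to line.

\section{Equivariant $\eta$-invariants along a flow}\label{s1}

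This section collects the facts we use about Dirac operators. In Section \ref{s11} we discuss the lift of the flow and its periods. In Section \ref{s12} we state the comparison formula.

\subsection{The lifted flow}\label{s11}

The Clifford action satisfies $c(e)^2=-|e|^2$. We assume that
\begin{equation}\label{eq:chir}
\omega:=i^{n+1}c(e_0)\cdots c(e_{2n})
\end{equation}
acts as $1$ on $\cE$ for oriented orthonormal frames $e_0,\dots,e_{2n}$. Any Clifford module is the sum of two such modules, one for each orientation. The Dirac operator is $D=\sum c(e_j)\nabla^{\cE}_{e_j}$.

The maps $g_t$ are unitary, and they preserve $c$ and $\nabla^\cE$. The automorphisms of $\cE$ with these properties that cover isometries form a compact Lie group. So the closure $T$ of $\{g_t\}$ is a torus. On sections we put $(g_t\psi)(x)=g_t\psi(\varphi_{-t}x)$. Then
\[
g_t=e^{-itP},\qquad P=-i\cL_K,
\]
where $P$ is a formally self-adjoint first order operator with scalar principal symbol $\xi(K)$.

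The action of $T$ on $X$ has finitely many stabilizers $T_x$. Each set $\{t:g_t\in T_x\}$ is a closed subgroup of $\R$, and it is proper because $K(x)\neq0$. Hence $\cP$ is a finite union of discrete subgroups. In particular the number of periods in an interval of length one is bounded, so $\mathcal R_\delta$ is unbounded for small $\delta$.

\subsection{The comparison formula}\label{s12}

We call a first order operator $B$ on $\cE$ an \emph{invariant operator of Dirac type} if it is formally self-adjoint, commutes with $T$, and $B^2$ has scalar positive definite principal symbol. Its heat kernel decays rapidly off the diagonal \cite[Chapter 2]{BGV}. So for every differential operator $B'$,
\begin{equation}\label{eq:offdiag}
\Tr\big[g_tB'e^{-uB^2}\big]=O(u^\infty)\qquad\text{as }u\to0,\quad t\in\R\setminus\cP.
\end{equation}
The estimate is locally uniform in $t$, and in $B$ and $B'$ when they vary in smooth families. For $t\notin\cP$ we can therefore define
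\begin{equation}\label{eq:eta}
\eta_{g_t}(B)=\frac1{\sqrt\pi}\int_0^\infty\Tr\big[g_tBe^{-uB^2}\big]\frac{du}{\sqrt u}.
\end{equation}
For $B=D$ the integral converges for all $t$. It is Donnelly's invariant \cite{Do78}, and for $t=0$ it is $\eta(D)$ \cite{BF86}.

\begin{thm}[Liu--Ma]\label{thm:LM}
For $\ell\in\cP$ there are $\beta>0$ and a holomorphic function $f_\ell$ on the disc $|z|<\beta$ such that $f_\ell(0)=\eta_{g_\ell}(D)$ and
\begin{equation}\label{eq:LM}
\eta_{g_{\ell+z}}(D)+2\cM_\ell(z)=f_\ell(z)\qquad\text{for real }z\text{ with }0<|z|<\beta.
\end{equation}
\end{thm}

This is the case of \cite[Theorems 0.1, 0.2 and Remark 3.4]{LM22} in which the base is a point and the vector field has no zeros. In that case the $\eta$-form of \cite{LM22} is half of \eqref{eq:eta}, which accounts for the factor $2$. For $\ell=0$, the identity of formal series in $z$ is due to Goette \cite[Theorem 0.5]{Go00}.

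\section{The transversal index and its generating function}\label{s2}

In Section \ref{s21} we replace $D$ by a model operator whose spectral asymmetry is given by an index. In Section \ref{s22} we state two results on the resulting series. Their proofs are postponed to Section \ref{s4}.

\subsection{A model operator}\label{s21}

The endomorphism $\Gamma=ic(K)/|K|$ is a self-adjoint $T$-invariant involution. For a covector $\xi$, let $\xi^\perp$ be its component orthogonal to $K$. The principal symbol of $D$ is $|K|^{-1}\xi(K)\Gamma+ic(\xi^\perp)$.

A \emph{transversal part} of $D$ is a formally self-adjoint $T$-invariant first order operator $Q$ that anticommutes with $\Gamma$ and has principal symbol $ic(\xi^\perp)$. An example is $\frac12(D-\Gamma D\Gamma)$. Fix such a $Q$ and set
\begin{equation}\label{eq:A}
A=\Gamma P+Q,\qquad\text{so that}\quad A^2=P^2+Q^2.
\end{equation}
For $v\in[0,1]$, the operator $(1-v)A+vD$ has principal symbol
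\[
\big(1-v+v|K|^{-1}\big)\xi(K)\Gamma+ic(\xi^\perp).
\]
Hence it is an invariant operator of Dirac type.

The operators $P$, $Q$ and $\Gamma$ commute with the elliptic operator $A^2$. So $L^2(X,\cE)$ is the orthogonal sum of the finite-dimensional spaces of smooth sections
\[
\cH_{\lambda,\nu}=\Ker(P-\lambda)\cap\Ker(Q^2-\nu),\qquad\lambda\in\R,\ \nu\ge0,
\]
and these spaces are preserved by $\Gamma$ and $Q$.

\begin{defn}\label{def:m}
For $\lambda\in\R$, put $m(\lambda)=\Tr[\Gamma|_{\cH_{\lambda,0}}]\in\Z$.
\end{defn}

Since $A^2=\lambda^2$ on $\cH_{\lambda,0}$, Weyl's law gives
\begin{equation}\label{eq:weyl}
\sum_{|\lambda|\le y}|m(\lambda)|\le C(1+y)^N.
\end{equation}
Thus $\Ind(t)=\sum_\lambda m(\lambda)e^{-i\lambda t}$ is a tempered distribution on $\R$. We define a holomorphic function on $\C\setminus\R$ by
\begin{equation}\label{eq:E}
E(t)=\begin{cases}\ \ m(0)+2\sum_{\lambda>0}m(\lambda)e^{-i\lambda t}&\text{if }\Im t<0,\\[2pt]
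-m(0)-2\sum_{\lambda<0}m(\lambda)e^{-i\lambda t}&\text{if }\Im t>0.\end{cases}
\end{equation}
By \eqref{eq:weyl} there are $b,C>0$ such that, uniformly in $\Re t$,
\begin{equation}\label{eq:Ebound}
\big|E(t)+\sgn(\Im t)\,m(0)\big|\le C|\Im t|^{-N}e^{-b|\Im t|}.
\end{equation}
The boundary values of $E$ exist as distributions, and
\begin{align}
E(t-i0)-E(t+i0)&=2\Ind(t),\label{eq:jump}\\
E(t-i0)+E(t+i0)&=2\sum_{\lambda\ne0}\sgn(\lambda)m(\lambda)e^{-i\lambda t}.\label{eq:mean}
\end{align}

\subsection{Two intermediate results}\label{s22}

\begin{thm}\label{thm:cont}
The function $E$ extends holomorphically to $\C\setminus\cP$. For each $\delta\in(0,1]$ there is $C_\delta$ such that
\begin{equation}\label{eq:vert}
|E(R+iy)|\le C_\delta\qquad\text{for all }R,y\in\R\text{ with }\dist(R,\cP)\ge\delta.
\end{equation}
\end{thm}

Let $\operatorname{sf}(A,D)$ be the net number of eigenvalues of $(1-v)A+vD$ that pass from $(-\infty,0)$ to $[0,\infty)$ as $v$ goes from $0$ to $1$.

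\begin{thm}\label{thm:comp}
There is a finite sum $S(t)=\sum_\lambda S_\lambda e^{-i\lambda t}$ with $S_\lambda\in\Z$ such that
\begin{equation}\label{eq:comp}
\eta_{g_t}(D)=E(t)+S(t)\qquad\text{for }t\in\R\setminus\cP.
\end{equation}
Its value at zero is
\begin{equation}\label{eq:sigma}
\sigma(D):=S(0)=2\operatorname{sf}(A,D)+\dim\Ker A-\dim\Ker D.
\end{equation}
\end{thm}

\begin{cor}\label{cor:mero}
The function $E$ is meromorphic on $\C$, and for $\ell\in\cP$ and small complex $z\ne0$,
\begin{equation}\label{eq:laurent}
E(\ell+z)=f_\ell(z)-S(\ell+z)-2\cM_\ell(z).
\end{equation}
Moreover $m$, $E$ and $S$ depend only on the function $t\mapsto\eta_{g_t}(D)$ on $\R\setminus\cP$. In particular they do not depend on $Q$.
\end{cor}

\begin{proof}
By \eqref{eq:LM} and \eqref{eq:comp}, the identity \eqref{eq:laurent} holds for small real $z\neq0$. Both sides are holomorphic on a punctured disc, so it holds there.

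Since $S$ is entire, \eqref{eq:comp} determines the principal parts of $E$. By \eqref{eq:jump} these determine $\Ind$, and hence $m$. Then $E$ is given by \eqref{eq:E}, and $S$ by \eqref{eq:comp}.
\end{proof}

\section{A proof of Theorems \ref{thm:zeta} and \ref{thm:main}}\label{s3}

In this section we assume Theorems \ref{thm:cont} and \ref{thm:comp}. We first write the partial sums as contour integrals, then continue the zeta function, and finally evaluate it at zero.

\subsection{Convergence of the series}

Set $\Phi(t)=E(t)+E(-t)$ and $\mu(\lambda)=m(\lambda)-m(-\lambda)$. The function $\Phi$ is even and meromorphic, with poles in $\cP$. By \eqref{eq:E},
\begin{equation}\label{eq:Phi}
\Phi(t)=2\sum_{\lambda>0}\mu(\lambda)e^{-i\lambda t}\qquad\text{for }\Im t<0.
\end{equation}
By \eqref{eq:Ebound} and \eqref{eq:vert},
\begin{equation}\label{eq:Phibound}
|\Phi(t)|\le C_\delta\, e^{-b|\Im t|}\qquad\text{if }|\Im t|\ge1\text{ or }\dist(\Re t,\cP)\ge\delta.
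\end{equation}
By \eqref{eq:a} and \eqref{eq:laurent},
\begin{equation}\label{eq:ares}
a_\ell(s)=-\Res_{t=\ell}\frac{e^{-st}\Phi(t)}t.
\end{equation}

Fix $c>0$ smaller than all positive periods, and let $R\in\mathcal R_\delta$ with $R>c$. By \eqref{eq:ares}, the partial sum in \eqref{eq:Xi} is $-\frac1{2\pi i}$ times the integral of $e^{-st}\Phi(t)/t$ around the rectangle $c\le\Re t\le R$, $|\Im t|\le1$. By \eqref{eq:Phibound}, $\Phi$ is bounded on the boundary of this rectangle, uniformly in $R$. So for $\Re s>0$ the limit exists locally uniformly, it is holomorphic, and it does not depend on $\delta$.

For $x\in\R\setminus\cP$ and $|\Im s|<b$, put
\begin{equation}\label{eq:J}
J(x,s)=\frac1{2\pi i}\int_{x-i\infty}^{x+i\infty}e^{-st}\Phi(t)\frac{dt}t.
\end{equation}
This is holomorphic in $s$. Letting the height of the rectangle tend to infinity, we get
\[
\sum_{0<\ell<R}a_\ell(s)=J(c,s)-J(R,s),\qquad|J(R,s)|\le\frac{C_\delta\,e^{-R\Re s}}{(b-|\Im s|)\,R}.
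\]
Hence the limit \eqref{eq:Xi} exists at $s=0$, with error $O(1/R)$. Moreover $J(c,\cdot)$ continues $\Xi$ holomorphically to the strip $|\Im s|<b$, and $J(c,0)=\Xi(0)$.

\subsection{The zeta function}

Differentiate \eqref{eq:J} in $s$. On the two half-lines $|\Im t|\ge1$, insert \eqref{eq:Phi}, using that $\Phi$ is even, and integrate term by term. This gives
\begin{multline*}
i\pi\,\Xi'(s)=-\frac12\int_{c-i}^{c+i}e^{-st}\Phi(t)\,dt\\
+\sum_{\lambda>0}\mu(\lambda)\left(\frac{e^{-(s+i\lambda)(c-i)}}{s+i\lambda}-\frac{e^{-(s-i\lambda)(c+i)}}{s-i\lambda}\right).
\end{multline*}
The integral is entire in $s$. For $s$ in a compact set, the numerators are $O(e^{-\lambda})$. So by \eqref{eq:weyl} the right-hand side is meromorphic on $\C$. Its poles are simple, and its residue at $-i\lambda$ is the integer $\mu(\lambda)$ for every real $\lambda$. Therefore $Z$ extends meromorphically, with the stated zeros and poles.

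The substitution $t\mapsto-t$ gives $J(-c,s)=-J(c,-s)$. The only pole between the lines $\Re t=\pm c$ is at $0$. Thus for $|\Im s|<b$,
\begin{equation}\label{eq:p}
\Xi(s)+\Xi(-s)=\Res_{t=0}\frac{e^{-st}\Phi(t)}t=:p(s).
\end{equation}
The function $\Phi$ is even, and by \eqref{eq:M} and \eqref{eq:laurent} its pole at $0$ has order at most $n+1$. So $p$ is an even polynomial of degree at most $n+1$. This proves \eqref{eq:FE}, and with it Theorem \ref{thm:zeta}.\qed

\subsection{The value at zero}

Taking $s=0$ in \eqref{eq:p}, we find
\begin{equation}\label{eq:CT}
\Xi(0)=\frac12\Res_{t=0}\frac{\Phi(t)}t=\Res_{t=0}\frac{E(t)}t.
\end{equation}
Now compare constant terms in \eqref{eq:laurent} for $\ell=0$. Since $f_0(0)=\eta(D)$, we obtain
\[
\Xi(0)=\eta(D)-\sigma(D)-I(D).
\]
Finally $\Ker A=\cH_{0,0}$, whose dimension is congruent to $m(0)$ modulo $2$. By \eqref{eq:sigma}, this proves Theorem \ref{thm:main}.\qed

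\begin{rem}\label{rem:mellin}
For $\Re s>N$, let $\zeta(s)=\sum_{\lambda\ne0}\sgn(\lambda)m(\lambda)|\lambda|^{-s}$. By \eqref{eq:Phi}, the product of $\zeta$ with Euler's gamma function is the Mellin transform of $\frac12\Phi(-iy)$. This function of $y$ has a Laurent expansion at $0$ and decays exponentially. So $\zeta$ continues meromorphically, it is holomorphic at $0$, and $\zeta(0)=\Xi(0)$ by \eqref{eq:CT}.
\end{rem}

\section{Proofs of the intermediate results}\label{s4}

Sections \ref{s41} and \ref{s42} contain the proofs of Theorems \ref{thm:cont} and \ref{thm:comp}. In Section \ref{s43} we compute the contribution of an isolated closed orbit.

\subsection{A proof of Theorem \ref{thm:cont}}\label{s41}

Since $Q$ anticommutes with $\Gamma$, its trace on each $\cH_{\lambda,\nu}$ is zero. If $\nu>0$, then $Q$ is invertible on $\cH_{\lambda,\nu}$, so the trace of $\Gamma$ is zero too. Hence for $u>0$,
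\begin{align}
\Tr\big[g_t\Gamma e^{-uA^2}\big]&=\sum_\lambda m(\lambda)e^{-i\lambda t-u\lambda^2},\label{eq:MS}\\
\Tr\big[g_tAe^{-uA^2}\big]&=\sum_\lambda\lambda\, m(\lambda)e^{-i\lambda t-u\lambda^2}.\label{eq:MS2}
\end{align}
As $u\to0$, the right-hand side of \eqref{eq:MS} tends to $\Ind$ as a distribution. By \eqref{eq:offdiag}, the left-hand side tends to $0$ locally uniformly on $\R\setminus\cP$. So $\Ind$ is supported in $\cP$. By \eqref{eq:jump}, the two boundary values of $E$ agree on $\R\setminus\cP$. It follows that $E$ extends holomorphically across this set \cite[\S3.1]{Ho}.

Let $\dist(R,\cP)\ge\delta$ and put $\varrho=\delta/2$. The function
\[
G(w)=(w^2-\varrho^2)^NE(R+w)
\]
is holomorphic near the closed disc $|w|\le\varrho$. On the boundary circle we have $|w^2-\varrho^2|=2\varrho|\Im w|$. By \eqref{eq:Ebound}, $|G|\le C$ there, with $C$ independent of $R$. By the maximum principle the same bound holds in the disc. For $w=iy$ we have $|w^2-\varrho^2|\ge\varrho^2$, so \eqref{eq:vert} holds for $|y|\le\varrho$. For $|y|\ge\varrho$ it follows from \eqref{eq:Ebound}.\qed

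\subsection{A proof of Theorem \ref{thm:comp}}\label{s42}

For an invariant operator of Dirac type $B$ and $a>0$, let $V_a(B)$ be the virtual representation of $T$ obtained by subtracting the spectral subspace of $B$ for $(-a,0)$ from the spectral subspace for $(0,a)$. The next lemma is a form of the usual variation formula \cite{APS3,Do78}.

\begin{lemma}\label{lem:var}
Let $B_v$ be a smooth family of invariant operators of Dirac type, with $v$ in an interval. Assume that $\pm a$ is never an eigenvalue. Then for $t\notin\cP$, the number $\eta_{g_t}(B_v)-\Tr[g_t|_{V_a(B_v)}]$ does not depend on $v$.
\end{lemma}

\begin{proof}
Let $\Pi_v$ be the spectral projection of $B_v$ for $\R\setminus[-a,a]$. It depends smoothly on $v$, and $1-\Pi_v$ has finite rank. The number in question is the integral \eqref{eq:eta} with $\Pi_v$ inserted in the trace. Put $h(u)=\Tr[g_t\Pi_v(\partial_vB_v)e^{-uB_v^2}]$. Then
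\[
\frac1{\sqrt u}\,\partial_v\Tr\big[g_t\Pi_vB_ve^{-uB_v^2}\big]=\frac1{\sqrt u}(1+2u\partial_u)h=2\partial_u\big(\sqrt u\,h\big).
\]
The function $h$ decays exponentially as $u\to\infty$. By \eqref{eq:offdiag} it is bounded as $u\to0$. So the integral over $u$ vanishes.
\end{proof}

We now compute the equivariant $\eta$-invariant of $A$. By \eqref{eq:MS2}, for $\epsilon>0$,
\[
\frac1{\sqrt\pi}\int_\epsilon^\infty\Tr\big[g_tAe^{-uA^2}\big]\frac{du}{\sqrt u}=\sum_{\lambda\ne0}\sgn(\lambda)m(\lambda)\operatorname{erfc}\big(|\lambda|\sqrt\epsilon\big)e^{-i\lambda t}.
\]
As $\epsilon\to0$, the left-hand side tends to $\eta_{g_t}(A)$ locally uniformly on $\R\setminus\cP$. The right-hand side tends to half of \eqref{eq:mean} as a distribution. By Theorem \ref{thm:cont},
\begin{equation}\label{eq:etaA}
\eta_{g_t}(A)=E(t)\qquad\text{for }t\in\R\setminus\cP.
\end{equation}

Let $B_v=(1-v)A+vD$. Choose $0=v_0<\dots<v_q=1$ and $a_j>0$ such that $\pm a_j$ is not an eigenvalue of $B_v$ for $v\in[v_{j-1},v_j]$. Let $S(t)$ be the trace of $g_t$ on
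\[
\sum_{j=1}^q\big(V_{a_j}(B_{v_j})-V_{a_j}(B_{v_{j-1}})\big).
\]
Then \eqref{eq:comp} follows from Lemma \ref{lem:var} and \eqref{eq:etaA}.

On $[v_{j-1},v_j]$ the number of eigenvalues in $(-a_j,a_j)$ is constant. Up to this constant, $\dim V_{a_j}(B_v)$ is twice the number of eigenvalues in $[0,a_j)$ minus $\dim\Ker B_v$. Summing over $j$ gives \eqref{eq:sigma}.\qed

\subsection{Isolated closed orbits}\label{s43}

The following computation is an instance of the Atiyah--Bott--Guillemin trace formula \cite{Gu77}.

\begin{prop}\label{prop:nondeg}
If $\ell>0$ and $\dim X_\ell=1$, then \eqref{eq:nondeg} holds.
\end{prop}

\begin{proof}
Give $X$ the metric for which $K$ is a unit vector orthogonal to $K^\perp$, and which is unchanged on $K^\perp$. Then $A^2$ is a generalized Laplacian for this metric. The leading term of its heat kernel is $(4\pi u)^{-N/2}e^{-\dist^2/4u}$ times a parallel transport \cite[Chapter 2]{BGV}.

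Let $f$ be a test function whose support meets $\cP$ only at $\ell$. By \eqref{eq:MS},
\[
\langle\Ind,f\rangle=\lim_{u\to0}\int f(t)\Tr\big[g_t\Gamma e^{-uA^2}\big]dt.
\]
This is an integral over $(t,x)\in\R\times X$ that concentrates on $\{\ell\}\times X_\ell$. Near a closed orbit $\gamma$, write $t=\ell+z$ and $x=\exp_{x_0}(w)$, with $x_0\in\gamma$ and $w\perp K$. Then
\[
\dist(\varphi_{-t}x,x)^2=z^2+|(1-U_\gamma^{-1})w|^2+O\big((|z|+|w|)^3\big).
\]
The orthogonal map $U_\gamma$ has no fixed vector, so $\det(1-U_\gamma^{-1})=\det(1-U_\gamma)>0$. The primitive period of $\gamma$ is $\ell/k_\gamma$. Laplace's method in the $N$ variables $(z,w)$ gives
\begin{equation}\label{eq:b}
\langle\Ind,f\rangle=\kappa_\ell f(\ell),\qquad \kappa_\ell=\sum_\gamma\frac\ell{k_\gamma}\frac{\Tr[\Gamma g_\ell|_{\cE_x}]}{\det(1-U_\gamma)}.
\end{equation}
By \eqref{eq:jump}, $E$ has at most a simple pole at $\ell$, with residue $\kappa_\ell/(\pi i)$. Since the $m(\lambda)$ are real, its residue at $-\ell$ is $\overline{\kappa_\ell}/(\pi i)$, and this pole is also at most simple. So $\Phi$ has residue $\frac2\pi\Im\kappa_\ell$ at $\ell$. Now use \eqref{eq:ares}.
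\end{proof}

\section{A proof of Theorem \ref{thm:sign}}\label{s5}

We determine $S$ for the signature operator by shrinking the orbits. Section \ref{s51} reduces the problem to finitely many small eigenvalues, and Section \ref{s52} computes their signs. The formulas for $\rho_F$ are deduced in Section \ref{s53}.

Let $c(e)=e^*\wedge{}-i_e$ act on $\Lambda T^*X\otimes F$. The involution $\omega$ of \eqref{eq:chir} commutes with the Clifford action and with $d+d^*$. We take for $\cE$ its $+1$ eigenbundle, and $D_F=(d+d^*)|_\cE$. This operator is unitarily equivalent to $\omega(d+d^*)$ on even forms, which is the odd signature operator.

The parity operator $(-1)^{\deg}$ anticommutes with $\omega$ and with $d+d^*$. Hence
\begin{equation}\label{eq:half}
\dim\Ker D_F=\tfrac12\dim H^\bullet(X,F).
\end{equation}

\subsection{Shrinking the orbits}\label{s51}

Along a path of $T$-invariant metrics, the operators $D_F$ can be conjugated equivariantly to a smooth family on a fixed Hermitian bundle. By \eqref{eq:half} the dimension of the kernel is constant. So Lemma \ref{lem:var} applies locally with $V_a=0$, and $\eta_{g_t}(D_F)$ is independent of the metric for $t\notin\cP$. By Corollary \ref{cor:mero}, so are $E$ and $S$. We may therefore assume that $|K|=1$, keeping the same form $\vartheta$.

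Call a form horizontal if it is annihilated by $i_K$. Every form is uniquely $\alpha+\vartheta\wedge\beta$ with $\alpha,\beta$ horizontal. The form $d\vartheta$ is horizontal, and we write $L=d\vartheta\wedge{}$. We have
\[
d=d_H+\vartheta\wedge\cL_K+L\,i_K,
\]
where $d_H$ preserves horizontal forms and anticommutes with $\vartheta\wedge{}$ and $i_K$.

Multiply the length of $K$ by $\epsilon\in(0,1]$, and identify forms by $\alpha+\vartheta\wedge\beta\mapsto\alpha+\epsilon\vartheta\wedge\beta$. The operator $d+d^*$ of the new metric becomes
\begin{equation}\label{eq:Deps}
D_\epsilon=\epsilon^{-1}\Gamma P+Q+\epsilon W,\qquad Q=d_H+d_H^*,\quad W=L\,i_K+\vartheta\wedge L^*.
\end{equation}
Since $\omega$ commutes with $D_\epsilon$ for all $\epsilon$, it commutes with $Q$ and $W$. On $\cE$, the operator $Q$ is a transversal part of $D_F$.

Put $A_\epsilon=\epsilon^{-1}\Gamma P+Q$ on $\cE$. The proof of \eqref{eq:etaA} gives $\eta_{g_t}(A_\epsilon)=E(t)$ for $t\notin\cP$. Let $2a$ be the least absolute value of a nonzero eigenvalue of $A_1$. On $\cH_{\lambda,\nu}$ we have $A_\epsilon^2=\epsilon^{-2}\lambda^2+\nu\ge A_1^2$. So $A_\epsilon$ has kernel $\cH_{0,0}$ and no other spectrum in $(-2a,2a)$.

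If $\epsilon\|W\|<a$, then $\pm a$ is not an eigenvalue of $A_\epsilon+v\epsilon W$ for $v\in[0,1]$. The spectral subspaces for $(-a,a)$ form a continuous family of representations of $T$, which is trivial for $v=0$. They are therefore all trivial. By Lemma \ref{lem:var},
\begin{equation}\label{eq:Sconst}
S(t)=\dim V_a(D_\epsilon|_\cE)\qquad\text{for all }t.
\end{equation}

On $T$-invariant sections, $D_\epsilon=Q+\epsilon W$. Let $\overline W$ be the compression of $W$ to the invariant part of $\Ker Q$, and let $w_j$ be its eigenvalues on $\cH_{0,0}$. By first order perturbation theory, the eigenvalues of $D_\epsilon|_\cE$ in $(-a,a)$ are
\begin{equation}\label{eq:small}
\epsilon w_j+O(\epsilon^2).
\end{equation}

\subsection{The signs of the small eigenvalues}\label{s52}

The invariant horizontal forms are the basic forms, and $d_H=d$ on them. Since $P^2+Q^2$ is elliptic, the usual Hodge argument identifies the space $\cH_b$ of basic forms in $\Ker Q$ with $H_b^\bullet(X,F)$. On all forms, the invariant part of $\Ker Q$ is $\cH_b\oplus\vartheta\wedge\cH_b$. If $\overline L$ is the map induced by $L$ on $\cH_b$, then
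\[
\overline W(\alpha+\vartheta\wedge\beta)=\overline L\beta+\vartheta\wedge\overline L^*\alpha.
\]

Since $\cL_K=di_K+i_Kd$, the invariant forms compute $H^\bullet(X,F)$. They form the mapping cone of $L$ on the basic complex. Hence
\[
\dim H^\bullet(X,F)=\dim\Ker\overline L+\dim\Ker\overline L^*=\dim\Ker\overline W.
\]
The parity operator anticommutes with $\overline W$ and $\omega$, so half of $\Ker\overline W$ lies in $\cE$. By \eqref{eq:half}, the number of $w_j$ equal to zero is exactly $\dim\Ker D_\epsilon|_\cE$. So for small $\epsilon$ the eigenvalues \eqref{eq:small} with $w_j=0$ vanish, and the others have the sign of $w_j$. By \eqref{eq:Sconst}, $\sigma(D_F)$ is the signature of $\overline W$ on $\cH_{0,0}$.

Choose an oriented orthonormal frame with $e_0=K$, and put $\omega_H=i^nc(e_1)\cdots c(e_{2n})$. Then $\omega=\Gamma\omega_H$. The involution $\omega_H$ anticommutes with $Q$, so it preserves $\cH_b$. On horizontal forms of degree $p$ it equals $i^{n+p(p-1)}*_H$, where $*_H$ is the Hodge operator of $K^\perp$. The map
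\begin{equation}\label{eq:iso}
\beta\longmapsto\psi_\beta=\tfrac1{\sqrt2}\big(\omega_H\beta+i\,\vartheta\wedge\beta\big)
\end{equation}
is an equivariant isometry from the bundle of horizontal forms onto $\cE$. It takes $\omega_H$ to $\Gamma$, and $\cH_b$ to $\cH_{0,0}$. From \eqref{eq:Deps},
\[
\langle W\psi_\beta,\psi_\beta\rangle=\Re\langle iL\beta,\omega_H\beta\rangle.
\]
The associated Hermitian form pairs degree $p$ only with degree $2n-2-p$. So the degrees $p\ne n-1$ contribute nothing to its signature. For $p=n-1$, using $*_H^2=(-1)^{n-1}$, we get
\[
\langle iL\beta,\omega_H\beta\rangle=i\,(-i)^{n+(n-1)(n-2)}(-1)^{n-1}\int_X\vartheta\wedge d\vartheta\wedge\langle\beta\wedge\beta\rangle_F.
\]
The constant is $1$ for odd $n$ and $i$ for even $n$, so it equals $i^{(n-1)^2}$. Thus $\sigma(D_F)=\tau_F$.

\subsection{The $\rho$-invariant}\label{s53}

The curvature of $F$ is zero. Its moment map is zero too, because the flow is lifted by parallel transport. So $I(D_F)=r\,I(D_\C)$, and \eqref{eq:rho} follows from Theorem \ref{thm:main}.

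On the exterior algebra of an oriented plane, the composition of $ic(e_1)c(e_2)$ with the rotation by $\theta$ has trace $-2i\sin\theta$. By \eqref{eq:iso}, for an isolated closed orbit,
\begin{equation}\label{eq:cot}
\frac{\Tr[\Gamma g_\ell|_{\cE_x}]}{\det(1-U_\gamma)}=\Tr h_\gamma\prod_{j=1}^n\frac{-2i\sin\theta_j}{4\sin^2(\theta_j/2)}=(-i)^n\Tr h_\gamma\prod_{j=1}^n\cot\frac{\theta_j}2.
\end{equation}
With \eqref{eq:nondeg} this gives \eqref{eq:rho2}.\qed

\section{Examples}\label{s6}

\subsection{Linear flows on the three-sphere}

Let $a,b>0$ with $a/b$ irrational, and let $\varphi_t(z_1,z_2)=(e^{iat}z_1,e^{ibt}z_2)$ on $S^3\subset\C^2$. There are two primitive closed orbits. Their periods are $2\pi/a$ and $2\pi/b$, and their rotation angles are $2\pi b/a$ and $2\pi a/b$. By \eqref{eq:nondeg} and \eqref{eq:cot}, the series for $D_\C$ is \eqref{eq:S3}.

For infinitely many $k$, the distance from $kb/a$ to $\Z$ is less than $1/k$. So at $s=0$ the terms do not tend to zero. If this distance is less than $e^{-k^2}$ for infinitely many $k$, the terms are unbounded for every $s$.

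By \cite[Proposition 2.12]{APS2}, $\eta_{g_t}(D_\C)=\pm\cot(at/2)\cot(bt/2)$, the sign depending on conventions. The residue computed from \eqref{eq:b} shows that in ours it is negative. Also $\tau_\C=1$. So $E(t)=-\cot(at/2)\cot(bt/2)-1$, and \eqref{eq:CT} reads
\[
\lim_{R\to\infty,\,R\in\mathcal R_\delta}\frac2\pi\Bigg(\sum_{2\pi k/a<R}\frac1k\cot\frac{\pi kb}a+\sum_{2\pi k/b<R}\frac1k\cot\frac{\pi ka}b\Bigg)=\frac13\Big(\frac ab+\frac ba\Big)-1.
\]
This is a reciprocity law of the type found by Lerch \cite{Le04}.

\subsection{Sasakian manifolds}

Let $X$ be a closed Sasakian manifold with Reeb field $K$, oriented by $\vartheta\wedge(d\vartheta)^n$. We make no regularity assumption. Let $H^{p,q}_\lambda$ be the cohomology of the tangential Cauchy--Riemann operator $\bar\partial_b$ on the horizontal $(p,q)$-forms with $\cL_K=i\lambda$. The numbers $h^{p,q}=\dim H_0^{p,q}$ are the basic Hodge numbers.

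\begin{cor}
For the signature operator of $X$,
\begin{multline*}
\eta(D_\C)=I(D_\C)+\sum_{\substack{p+q\le n-1\\ p+q\equiv n-1\ (2)}}(-1)^q\big(h^{p,q}-h^{p-1,q-1}\big)\\
+\Bigg[\sum_{\lambda\ne0}\frac{\sgn\lambda}{|\lambda|^s}\sum_{p,q}(-1)^q\dim H_\lambda^{p,q}\Bigg]_{s=0}.
\end{multline*}
The last term, defined by analytic continuation, equals the sum $\Xi_\C(0)$ over the closed Reeb orbits.
\end{cor}

\begin{proof}
As an equivariant Clifford module over $K^\perp$, the bundle of horizontal forms is isomorphic to $\Lambda^{0,\bullet}\otimes\Lambda^{\bullet,0}$, where the first factor is the spinor module. Under this isomorphism and \eqref{eq:iso}, $\Gamma$ becomes $(-1)^q$, and $\sqrt2(\bar\partial_b+\bar\partial_b^*)$ is a transversal part of $D_\C$. By Corollary \ref{cor:mero} we may compute $m$ with it. Hodge theory on each weight space gives $m(\lambda)=\sum_{p,q}(-1)^q\dim H^{p,q}_\lambda$. Remark \ref{rem:mellin} then identifies the last term with $\Xi_\C(0)$.

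Basic cohomology has a Lefschetz decomposition and satisfies the Hodge--Riemann relations \cite{El90}. Thus $H_b^{n-1}(X,\C)$ is the orthogonal sum, for the form \eqref{eq:tau}, of the images under $L^j$ of the primitive classes of type $(p,q)$ with $p+q=n-1-2j$. Such a summand has dimension $h^{p,q}-h^{p-1,q-1}$, and the form is definite on it, of sign $(-1)^q$. So the middle term is $\tau_\C$. The result follows from Theorems \ref{thm:main} and \ref{thm:sign}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At74} M.~F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem{APS1} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer, Spectral asymmetry and Riemannian geometry I, \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43--69.

\bibitem{APS2} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer, Spectral asymmetry and Riemannian geometry II, \emph{Math. Proc. Cambridge Philos. Soc.} 78 (1975), 405--432.

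\bibitem{APS3} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer, Spectral asymmetry and Riemannian geometry III, \emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 71--99.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{Bi19} J.-M. Bismut, Eta invariants and the hypoelliptic Laplacian, \emph{J. Eur. Math. Soc.} 21 (2019), 2355--2515.

\bibitem{BC89} J.-M. Bismut, J. Cheeger, $\eta$-invariants and their adiabatic limits, \emph{J. Amer. Math. Soc.} 2 (1989), 33--70.

\bibitem{BF86} J.-M. Bismut, D.~S. Freed, The analysis of elliptic families II, \emph{Comm. Math. Phys.} 107 (1986), 103--163.

\bibitem{Dai91} X. Dai, Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence, \emph{J. Amer. Math. Soc.} 4 (1991), 265--321.

\bibitem{Do78} H. Donnelly, Eta invariants for $G$-spaces, \emph{Indiana Univ. Math. J.} 27 (1978), 889--918.

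\bibitem{El90} A. El Kacimi-Alaoui, Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications, \emph{Compositio Math.} 73 (1990), 57--106.

\bibitem{Fr87} D. Fried, Lefschetz formulas for flows, \emph{Contemp. Math.} 58, Part III (1987), 19--69.

\bibitem{Go00} S. Goette, Equivariant $\eta$-invariants and $\eta$-forms, \emph{J. reine angew. Math.} 526 (2000), 181--236.

\bibitem{Go14} S. Goette, Adiabatic limits of Seifert fibrations, Dedekind sums, and the diffeomorphism type of certain 7-manifolds, \emph{J. Eur. Math. Soc.} 16 (2014), 2499--2555.

\bibitem{Gu77} V. Guillemin, Lectures on spectral theory of elliptic operators, \emph{Duke Math. J.} 44 (1977), 485--517.

\bibitem{HR} G. Habib, K. Richardson, Riemannian flows and adiabatic limits, arXiv:1703.10447.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

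\bibitem{Le04} M. Lerch, Sur une s\'erie analogue aux fonctions modulaires, \emph{C. R. Acad. Sci. Paris} 138 (1904), 952--954.

\bibitem{Li26} Y. Li, Equivariant eta-invariants and symmetric spaces, arXiv:2612.01658.

\bibitem{LM22} B. Liu, X. Ma, Comparison of two equivariant $\eta$-forms, \emph{Adv. Math.} 404 (2022), 108163.

\bibitem{Mi78} J.~J. Millson, Closed geodesics and the $\eta$-invariant, \emph{Ann. of Math.} 108 (1978), 1--39.

\bibitem{MS89} H. Moscovici, R.~J. Stanton, Eta invariants of Dirac operators on locally symmetric manifolds, \emph{Invent. Math.} 95 (1989), 629--666.

\bibitem{Ru26} M. Rumin, Topological and dynamical aspects of some spectral invariants of contact manifolds with a circle action, \emph{J. Inst. Math. Jussieu} 25 (2026), 2147--2185.

\bibitem{Sa26} N. Savale, The eta invariant of a circle bundle on a Fano manifold, arXiv:2604.07556.

\bibitem{Zh94} W. Zhang, Circle bundles, adiabatic limits of $\eta$-invariants and Rokhlin congruences, \emph{Ann. Inst. Fourier} 44 (1994), 249--270.

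\end{thebibliography}

\end{document}
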